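# Sharp extension criteria for the Hamiltonian gradient flow of volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Warren proved that the flow $\partial_tF=J\nabla\operatorname{div}(JH)$ of closed Lagrangian immersions continues while the second fundamental form is bounded. We replace this hypothesis by a scale-invariant condition at a single time, in every dimension. It suffices that the immersion be $C^0$-close to a plane at all small scales, or that its curvature be locally small in $L^n$. This gives optimal blow-up rates in every $L^p$, $p\ge n$. We also prove an extension criterion in terms of mean curvature and density, with the optimal density threshold for surfaces. Finally, for every $n\ge2$ we construct finite-time singularities with bounded mean curvature.

## 1. Introduction

Let $(M^{2n},h,J)$ be almost Kähler and let $L^n$ be closed. We consider Lagrangian immersions $F_t:L\to M$, with induced metric $g$, second fundamental form $A$ and mean curvature $H$, that solve
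$$\partial_tF=J\nabla f,\qquad f=\operatorname{div}(JH).\tag{1}$$
This flow decreases volume. Unless we are discussing extension past $T$, the letter $T$ denotes the maximal existence time.

### Previous results

The flow was introduced by Schäfer (see [CW1, Remark 1.1]). Chen and Warren [CW1] proved short-time existence and uniqueness, both of which we use. Their main theorem [CW1, Theorem 4.1] says that a solution on $[0,T)$ extends past $T$ if $\sup_{L\times[0,T)}|A|<\infty$.

For $n\ge2$ this is the best extension criterion I know of. A rescaling procedure appears in [Ch], which I know only through [CW2]. In [CW2], the Whitney sphere in $\mathbb C^n$ is shown to shrink homothetically. For plane curves, $\int|A|^2\ge c(T-t)^{-1/4}$ at a singularity [DKS, Cho].

For other fourth-order flows, there are lifespan theorems under small $L^n$ curvature in low dimensions [KS, BWW], and existence theorems for graphs of small slope [KL]. Hershkovits [He] treated Reifenberg-flat initial data for mean curvature flow.

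### New results

Assume that $M$ is complete with positive injectivity radius, and that $\mathrm{Rm}$ and all covariant derivatives of $\mathrm{Rm}$ and $J$ are bounded. This includes compact $M$ and $\mathbb C^n$. Fix $\Lambda>0$ with
$$\operatorname{inj}M\ge\Lambda^{-1},\qquad |\bar\nabla^kJ|\le\Lambda^k,\qquad|\bar\nabla^{k-1}\mathrm{Rm}|\le\Lambda^{k+1}\qquad(1\le k\le12).$$

For $r\le\Lambda^{-1}$, let $U(x,r)$ be the component of $F^{-1}(B_r(F(x)))$ containing $x$. Define
$$\beta(F,r)=\sup_{x\in L,\ 0<s\le r}\ \frac1s\,\inf_P\ \sup_{U(x,s)}\operatorname{dist}\big(\exp_{F(x)}^{-1}\circ F,\,P\big),$$
where $P$ ranges over the $n$-planes in $T_{F(x)}M$. For $n\le p\le\infty$, define
$$\alpha_p(F,r)=r^{1-n/p}\sup_{x\in L}\|A\|_{L^p(U(x,r))}.$$
Put $b(F,r)=\min\{\beta(F,r),\ \inf_p\alpha_p(F,r)\}$. These quantities are scale invariant and nondecreasing in $r$. Note that $\beta$ involves no derivatives of $F$.

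**Theorem 1 (lifespan).** There are constants $\varepsilon,C>0$, depending only on $n$, with the following property. If $r\le\Lambda^{-1}$ and $b=b(F_0,r)<\varepsilon$, then $T>\varepsilon r^4$ and
$$|A|\le C\,(b\,t^{-1/4}+\Lambda)\qquad\text{for }0<t\le\varepsilon r^4.$$

**Corollary 2.** If $T<\infty$, then for all $t$ near $T$ and all $p\in[n,\infty]$,
$$b\Big(F_t,\big(\tfrac{T-t}{\varepsilon}\big)^{1/4}\Big)\ge\varepsilon,\qquad \|A(t)\|_{L^p}\ge c(n)\,(T-t)^{-\frac14(1-\frac np)}.\tag{2}$$
Hence a solution on a finite interval $[0,T)$ extends smoothly past $T$ under any one of these conditions:

* (a) $\liminf_{t\to T}\beta(F_t,r)<\varepsilon$ for some $r$;
* (b) $\liminf_{t\to T}\alpha_n(F_t,r)<\varepsilon$ for some $r$;
* (c) $\|A(t)\|_{L^p}\in L^q(0,T)$, where $p>n$ and $\frac np+\frac4q\le1$.

The Chen–Warren theorem is the case $p=q=\infty$ of (c). By scaling, the shrinking Whitney sphere attains every rate in (2). It also shows that (c) fails whenever $\frac np+\frac4q>1$, and at $(p,q)=(n,\infty)$.

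The next two theorems address whether $A$ can be replaced by $H$.

**Theorem 3.** There are constants $\Theta_n>1$, with $\Theta_2=2$, such that the following holds. Let $M$ be compact and let $F$ solve (1) on a finite interval $[0,T)$. Suppose that along some sequence $t_j\uparrow T$:

* $\|H(t_j)\|_{L^p}$ is bounded for some $p>n$;
* the area measures of $F_{t_j}$ converge to a measure $\mu_T$ on $M$ whose $n$-dimensional density is everywhere less than $\Theta_n$.

Then the flow extends smoothly past $T$.

**Theorem 4.** For every $n\ge2$ there are a flat torus $M^{2n}$ and a constant $C$ such that, for all small $\delta>0$, some solution of (1) in $M$ has maximal time $T<1$ and
$$\sup_{L\times[0,T)}|H|\le C\delta,\qquad\int_0^T\|\partial_tF\|_\infty^2\,dt\le C\delta^2.$$
For $n=2$, the surface has genus two and every limit measure $\mu_T$ has density at most $2$ everywhere.

Thus bounded mean curvature implies extension only when $n=1$, and the threshold $\Theta_2=2$ is optimal.

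Stolarski and Su [SS] recently constructed singularities of Lagrangian *mean curvature* flow with bounded $H$ for $n\ge3$. Our construction also gives the case $n=2$.

**Theorem 5.** There is a closed immersed Lagrangian surface in a flat $4$-torus whose mean curvature flow becomes singular in finite time with $H$ uniformly bounded.

The blow-up arguments below follow Simon's scaling method [Si]. The contact-set argument in §3 is of Alexandrov–Bakelman–Pucci type; compare Savin [Sa] for higher codimension.

## 2. Derivative estimates

Put $S(X,Y,Z)=h(A(X,Y),JZ)$. This is a tensor on $L$ with $|S|=|A|$. Using $F^*TM=TL\oplus JTL$, regard the *ambient tensors* $\bar\nabla^iJ$ ($i\ge1$) and $\bar\nabla^i\mathrm{Rm}$ as collections of tensors on $L$.

Give $\nabla^iS$, $\bar\nabla^iJ$ and $\bar\nabla^i\mathrm{Rm}$ the weights $i+1$, $i$ and $i+2$. Write $P_w$ for any universal sum of contractions of products of total weight $w$ in which no term consists of the single factor $\nabla^{w-1}S$. Then $P_w$ contains at most $w-2$ derivatives of $S$, and $\nabla P_w=P_{w+1}$.

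The Lagrangian condition and the Codazzi and Gauss equations give
$$S_{ijk}-S_{ikj}=P_1,\qquad\nabla_lS_{ijk}-\nabla_iS_{ljk}=P_2,\qquad \mathrm{Rm}_g=P_2.$$
So $\nabla^kS$ is totally symmetric modulo $P_{k+1}$. We have $f=-\nabla_kS_{iik}$, and the normal variation formulas give
$$\partial_tg_{ij}=-2S_{ijk}\nabla_kf=P_4,\qquad \partial_tS_{ijk}=\nabla_i\nabla_j\nabla_kf+P_5.$$
Using the symmetry and differentiating, we get
$$\partial_t\nabla^kS=-\Delta^2\nabla^kS+P_{k+5}.\tag{3}$$

Say that $K$ is an *$m$-bound* for $M$ if every ambient tensor of weight $w\le m+2$ has norm at most $K^w$. Thus $\Lambda$ is a $10$-bound.

**Lemma 6.** Let $m\ge10$, $I=(a,t_0]$ and $\kappa_j\to0$. Let $F_j$ be solutions in manifolds for which $\kappa_j$ is an $m$-bound. Suppose that on each compact $I'\subset I$, for large $j$,
$$|\nabla^kS_j|\le C(I')\kappa_j\qquad(0\le k\le m).$$
Pull back to $\mathbb R^n$ by the exponential map of $g_j(t_0)$ at any point $x_j$. Then, along a subsequence and locally uniformly on $\mathbb R^n\times I$:

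* $g_j-g_{\rm eucl}=O(\kappa_j^2)$, together with four spatial derivatives;
* $\kappa_j^{-1}\nabla^kS_j\to D^kB$ for $k\le m$, where $\partial_tB=-\Delta^2B$.

*Proof.* Every $P_w$ with $2\le w\le m+2$ is $O(\kappa_j^2)$. This applies to $\mathrm{Rm}_g$ and its derivatives. So the exponential maps are local diffeomorphisms on balls exhausting $\mathbb R^n$, and the Jacobi equation gives the metric estimate at time $t_0$. Integrating $\nabla^k\partial_tg=P_{k+4}$ for $k\le4$ gives it at the other times.

For $k\le m-3$, the components $Z$ of $\kappa_j^{-1}\nabla^kS_j$ are locally bounded together with three spatial derivatives. By (3),
$$\partial_tZ+g^{ab}g^{cd}\partial_{abcd}Z=O(\kappa_j).$$
The coefficients converge locally uniformly to those of $\Delta^2$. The interior parabolic $L^p$ estimate (see [DK]) therefore bounds $\partial_tZ$ and $D^4Z$ in $L^p_{\rm loc}$, up to time $t_0$, for every finite $p$. Taking $p>n+4$ gives space-time Hölder bounds on $Z,\dots,D^3Z$. The Arzelà–Ascoli theorem finishes the proof. ∎

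Let $\mathsf k_t$ be the kernel of $e^{-t\Delta^2}$ on $\mathbb R^n$. It is a Schwartz function, and $\|D^k\mathsf k_t\|_{L^1}=C_kt^{-k/4}$. By the Fourier transform, a bounded solution of $\partial_tB=-\Delta^2B$ on $\mathbb R^n\times[s,t]$ satisfies
$$B(t)=\mathsf k_{t-s}*B(s).\tag{4}$$

**Proposition 7.** Let $m\ge10$ and let $K$ be an $m$-bound for $M$. If $|A|\le K$ on $[0,\tau]$ with $\tau\le K^{-4}$, then
$$|\nabla^kS|\le C(n,m)\,K\,t^{-k/4}\qquad(k\le m,\ 0<t\le\tau).$$

*Proof.* Put $q(t)=\max_{1\le k\le m}(\|\nabla^kS(t)\|_\infty/K)^{1/k}$. If the claim fails, there are solutions with $Q_j=\max_tt^{1/4}q_j(t)\to\infty$. Let the maximum be attained at $t_j$. Then $q_j\le2q_j(t_j)$ on $[t_j/2,t_j]$.

Multiply lengths by $q_j(t_j)$ and times by $q_j(t_j)^4$, and move $t_j$ to $0$. Set $\kappa_j=K_j/q_j(t_j)\le Q_j^{-1}$. On $[-Q_j^4/2,0]$ we then have $|\nabla^kS_j|\le2^k\kappa_j$ for $k\le m$. Also $|\nabla^kS_j|(x_j,0)=\kappa_j$ for some point $x_j$ and some $k\ge1$, which we may take independent of $j$.

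Lemma 6 produces a bounded solution $B$ on $\mathbb R^n\times(-\infty,0]$ with $|D^kB(0,0)|=1$. Letting $s\to-\infty$ in (4) gives $D^kB=0$, a contradiction. ∎

In particular, if $|A|$ is bounded near a finite time $T$, then so is every $\nabla^kS$. The metrics and immersions then converge smoothly, and the flow restarts. This recovers [CW1, Theorem 4.1] in our setting.

## 3. Proof of Theorem 1 and Corollary 2

It suffices to find an integer $j=j(n)$ with the following property. Whenever $b(F_0,r)<b\le j^{-2}$,
$$|A|<j\,(bt^{-1/4}+\Lambda)\qquad\text{for all }t\in(0,T)\text{ with }t\le j^{-8}r^4.\tag{5}$$
Indeed, extension under bounded curvature then gives $T>j^{-8}r^4$. We take $\varepsilon=j^{-8}$ and $C=j$, and let $b\downarrow b(F_0,r)$.

Suppose that (5) fails for every $j$. Rescale the $j$-th counterexample so that the first time of equality is $1$, and let equality hold at $x_j$. Put $\delta_j=j(b_j+\Lambda_j)$. Then $r_j\ge j^2$ and $\Lambda_j\le j^{-2}$, so
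$$\delta_j\to0,\qquad b_j+\Lambda_j=o(\delta_j),\qquad |A_j|\le\delta_jt^{-1/4}\ \text{ on }(0,1],\qquad|A_j|(x_j,1)=\delta_j.$$

**Step 1: the linearized limit.** Proposition 7 on $[t/2,t]$ gives $|\nabla^kS_j|\le C\delta_jt^{-(k+1)/4}$ for $k\le10$. In particular,
$$|\partial_tF_j|\le C\delta_jt^{-3/4}.\tag{6}$$
Apply Lemma 6 with $I=(0,1]$ and $\kappa_j=\delta_j$. The limit satisfies $|B|\le t^{-1/4}$ and $|B(0,1)|=1$.

Regard $F_j$ as defined on large balls of $\mathbb R^n$, for all $t\in[0,1]$. In the target use normal coordinates at $F_j(x_j,0)$. By (6), $F_j$ maps $B_R\times[0,1]$ into the ball of radius $R+C\delta_j$. On bounded sets the ambient Christoffel symbols are $O(\Lambda_j^2)$. The Gauss formula therefore gives
$$\partial_a\partial_bF_j=S_{abc}\,g^{cd}J\partial_dF_j+O(\delta_j^2)\tag{7}$$
locally uniformly on $\mathbb R^n\times(0,1]$.

Let $\ell_j$ be the first-order Taylor polynomial of $F_j(\cdot,1)$ at $0$. After Euclidean motions, we have target coordinates $(X,Y)\in\mathbb R^n\times\mathbb R^n$ in which $\ell_j$ has image $\{Y=0\}$ and $\ell_j(x)\to(x,0)$. Along a subsequence, $J$ converges to a constant $J_0$ mapping $\{Y=0\}$ isometrically onto $\{X=0\}$.

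By (6) and (7), the maps $(F_j-\ell_j)/\delta_j$ are equicontinuous in $t\in[0,1]$, and are locally bounded in $C^2_x$ for $t>0$. Along a subsequence, locally uniformly on $\mathbb R^n\times[0,1]$,
$$X\circ F_j\to x,\qquad \delta_j^{-1}\,Y\circ F_j\to y.$$
Write $y_0=y(\cdot,0)$. Passing to the limit in (7) and (6) gives
$$\partial_a\partial_by=B_{abc}J_0e_c,\qquad\sup_{\mathbb R^n}|y(\cdot,t)-y_0|\le Ct^{1/4}.$$

We will show that $y_0$ is affine. Granting this, (4) gives
$$D^2y(\cdot,1)=D^2\mathsf k_{1-s}*\big(y(\cdot,s)-y_0\big)=O(s^{1/4})\qquad(s\to0),$$
which contradicts $|B(0,1)|=1$. Along a subsequence, one of the next two cases holds for all $j$. In both, $F_j$ means $F_j(\cdot,0)$.

**Step 2: the case $\beta(F_j,r_j)<b_j$.** Fix $R$. The image of $B_R$ in $L$ is connected, so for large $j$ it lies in $U(x_j,R+1)$. Hence $F_j(B_R)$ lies within $(R+1)b_j=o(\delta_j)$ of an affine $n$-plane.

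Since $F_j\to(x,0)$, this plane is the graph $Y=a_j(X)$ of an affine map $a_j\to0$. Thus $\delta_j^{-1}a_j(X\circ F_j)\to y_0$ uniformly on $B_R$. Evaluating at $n+1$ affinely independent points shows that $a_j/\delta_j$ converges. So $y_0$ is affine on each $B_R$.

**Step 3: the case $\alpha_{p_j}(F_j,r_j)<b_j$.** Since $r_j\ge1$,
$$\|A_j\|_{L^{p_j}(U(x_j,r_j))}=o(\delta_j).\tag{8}$$
Suppose that $y_0$ is not affine. Then for some unit vector $e$, the function $u=\langle y_0,e\rangle$ satisfies $2u(x_0)>u(x_0+s\tau)+u(x_0-s\tau)$ for some point $x_0$, some $s>0$ and some unit vector $\tau$.

Let $a$ be an affine function agreeing with $u$ at $x_0\pm s\tau$. With $\perp$ denoting the component orthogonal to $\tau$, put
$$q(X)=a(X)-\mu\langle X-x_0,\tau\rangle^2+N|(X-x_0)^\perp|^2,\qquad Q(X,Y)=q(X)-\mu|Y|^2.$$
Let $\Omega=B_s(x_0)$. Choose $\mu>0$ small and then $N$ large, so that $(u-q)(x_0)>\max_{\partial\Omega}(u-q)$. Note that $D^2Q=-2\mu\,\mathrm{Id}$ on the $(n+1)$-dimensional space $\mathbb R\tau\times\mathbb R^n$.

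Let $\Xi$ be a small ball about $(0,e)$ in $\mathbb R^n\times\mathbb R^n$. For $(\xi,\eta)\in\Xi$, consider
$$\phi_j=\langle(\delta_j\xi,\eta),F_j\rangle-\delta_jQ(F_j).$$
Uniformly on $\bar\Omega\times\Xi$ we have $\phi_j/\delta_j\to\langle\xi,x\rangle+\langle\eta,y_0\rangle-q$. So for large $j$, each $\phi_j$ has an interior maximum in $\Omega$.

Let $A^e$ denote the Euclidean second fundamental form. At such a maximum, the vector $\nu=(\delta_j\xi,\eta)-\delta_jDQ(F_j)$ is a Euclidean normal vector with $|\nu|\le2$, and
$$\langle A^e,\nu\rangle\le\delta_jD^2Q|_{TL}.$$
The tangent $n$-plane meets $\mathbb R\tau\times\mathbb R^n$ nontrivially. Hence $|A^e|\ge\mu\delta_j$ at that point.

Let $\Gamma_j\subset L$ be the part of the image of $\bar\Omega$ where $|A^e|\ge\mu\delta_j$. On the normal vectors over $\Gamma_j$ of length at most $2$, consider the map
$$(x,\nu)\mapsto\nu+\delta_jDQ(F_j(x)).$$
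Its image contains $\{(\delta_j\xi,\eta):(\xi,\eta)\in\Xi\}$, which has measure $\delta_j^n|\Xi|$. Its Jacobian is
$$\big|\det\big(\delta_jD^2Q|_{TL}-\langle A^e,\nu\rangle\big)\big|\le C|A^e|^n.$$
The area formula gives $\int_{\Gamma_j}|A^e|^n\ge c\delta_j^n$.

Now $|A^e|\le2|A|+O(\Lambda_j^2)$ and $\Lambda_j^2=o(\delta_j)$. So, for some $c>0$ independent of $j$,
$$|A|\ge c\delta_j\ \text{ on }\Gamma_j,\qquad\int_{\Gamma_j}|A|^n\ge(c\delta_j)^n.$$
Hence $\|A\|_{L^p(\Gamma_j)}\ge c\delta_j$ for every $p\in[n,\infty]$. Since $\Gamma_j\subset U(x_j,r_j)$, this contradicts (8). Theorem 1 is proved. ∎

*Proof of Corollary 2.* Apply Theorem 1 at time $t$ with $\varepsilon r^4=T-t$. If $b(F_t,r)<\varepsilon$, we get $T-t>T-t$. This proves the first inequality in (2), and the second follows from it. Each of (a), (b) and (c) is incompatible with (2). ∎

## 4. Proof of Theorem 3

Embed $M$ isometrically in a Euclidean space. The varifolds $V_j$ of $F_{t_j}$ have bounded mass, and their Euclidean mean curvatures are bounded in $L^p$. We use Allard's compactness, monotonicity and regularity theorems [Al].

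A subsequence converges to an integral varifold $V$ with weight $\mu_T$, and the supports converge in Hausdorff distance. Each tangent cone of $V$ is a stationary integral cone in $T_xM\cong\mathbb R^{2n}$. By the regularity theorem there is $\Theta_n>1$ such that any such cone of density less than $\Theta_n$ is a multiplicity-one plane.

For $n=2$, the tangent cones of $V$ have this property with $\Theta_2=2$. By White [Wh, Theorem 3.3], having zero boundary mod $2$ is preserved under convergence of integral varifolds with locally bounded first variation. So $V$ and its tangent cones have zero boundary mod $2$.

The link of a tangent cone is a finite geodesic net [AA]. The density at any point of the cone is at most the density at its vertex, which is less than $2$. So all edges have multiplicity one, and at most three meet at a point. Triple junctions are excluded mod $2$. The link is therefore a union of disjoint great circles, and the density bound leaves only one.

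In all cases, then, $V$ has density one on its support. By Allard's regularity theorem, each point of the support has a neighbourhood in which, for large $j$, $V_j$ is a single graph with uniformly bounded $C^{1,1-n/p}$ norm. Finitely many such neighbourhoods cover the supports. Hence $\beta(F_{t_j},r)<\varepsilon/2$ for some fixed $r$ and all large $j$, and Corollary 2(a) applies. ∎

## 5. Proof of Theorem 4

It suffices to treat $n=2$, since we can then take products with a flat Lagrangian torus.

We perturb a branched double cover of a flat torus into an immersion. Symmetry keeps $H$ bounded. It also makes the differential at a former branch point depend on one real number, which cannot vanish while the flow is smooth. The linearized flow forces this number to change sign.

### Step 1: the initial surface

Let $\Sigma$ be the compact genus-two curve $y^2=x^6+1$, and let $E$ be the elliptic curve $y^2=s^3+1$. The map $\Pi(x,y)=(x^2,y)$ is a double cover $\Sigma\to E$, branched exactly at $p_\pm=(0,\pm1)$. Put $\Sigma^*=\Sigma\setminus\{p_\pm\}$. Give $E$ the flat coordinate $z$ with $dz=ds/2y$ and origin $\Pi(p_+)$.

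We work in the flat manifold $E\times\mathbb C$, with coordinates $(z,w)$ and $J(z,w)=(-w,z)$ on tangent vectors. Gradient graphs $w=\nabla_zv:=2v_{\bar z}$ are Lagrangian. Our solutions will have $|w|=O(\delta)$, so they can equally be regarded as lying in $E\times E$.

A dihedral group $G=\langle\sigma,\tau\rangle$ acts on $\Sigma$ and on $E\times\mathbb C$ by
$$\sigma(x,y)=(e^{i\pi/3}x,y),\qquad\sigma(z,w)=(e^{2\pi i/3}z,-e^{2\pi i/3}w),$$
with $\tau$ conjugating all coordinates. The map $F^0=(\Pi,0)$ is equivariant and harmonic. The isometry $\tau$ preserves $J$ and $\sigma$ reverses it, so both preserve (1).

Near $p_\pm$ choose a coordinate $\zeta$ with $\Pi=\Pi(p_\pm)\pm\zeta^2$, $\sigma\zeta=e^{i\pi/3}\zeta$ and $\tau\zeta=\bar\zeta$. Fix a smooth $G$-invariant conformal metric $g_0$ on $\Sigma$ that equals $|d\zeta|^2$ near $p_\pm$. Write $\Pi^*|dz|^2=\rho_0g_0$.

Call a real function $\psi$ *admissible* if $\psi\circ\sigma=-\psi$ and $\psi\circ\tau=\psi$. Admissible functions have mean zero. A smooth admissible function satisfies $d\psi(p_\pm)=0$, and its Taylor expansion at $p_+$ has the form
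$$\psi=c(\psi)\operatorname{Re}\zeta^3+O(|\zeta|^5).$$

Let $\mathcal H$ be the space of admissible functions in $L^2(\rho_0\,dA_{g_0})$. The Dirichlet form on admissible $W^{1,2}$ functions defines a positive self-adjoint operator $\mathcal L=-\rho_0^{-1}\Delta_0$ on $\mathcal H$ with discrete spectrum. Since $\rho_0$ is smooth, elliptic regularity gives continuous inclusions $\operatorname{Dom}\mathcal L^m\subset W^{2m,2}$. Hence $\mathcal T_t=e^{-t\mathcal L^2}$ maps $\mathcal H$ continuously into $C^\infty(\Sigma)$ for $t>0$.

Take a smooth admissible $\psi_1$ equal to $\operatorname{Re}\zeta^3$ near both $p_\pm$. It lies in every $\operatorname{Dom}\mathcal L^m$, so $c(\mathcal T_t\psi_1)\to1$ as $t\to0$. Thus $c\circ\mathcal T_{t_1}$ is a nonzero continuous functional on $\mathcal H$ for some $t_1\in(0,1)$.

Admissible functions in $C_c^\infty(\Sigma^*)$ are dense in $\mathcal H$. Adding a suitable one to $\psi_1$, we obtain a smooth admissible $v_0$ with
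$$v_0=\operatorname{Re}\zeta^3\text{ near }p_\pm,\qquad c(v_0)=1,\qquad c(\mathcal T_{t_1}v_0)=-1.\tag{9}$$

Let $F_0=(\Pi,\delta\nabla_zv_0)$. Near $p_\pm$ its second component is $\pm\frac32\delta\bar\zeta$. So $F_0$ is a smooth equivariant Lagrangian immersion of all of $\Sigma$.

Its Lagrangian angle is $\theta=\sum_i\arctan(\delta\lambda_i)$, where $\lambda_i$ are the eigenvalues of $D_z^2v_0$. This function is admissible, and it vanishes near $p_\pm$ because $v_0$ is harmonic there. Hence
$$\|\nabla\theta\|_2+\|\Delta\theta\|_4+\|\nabla\Delta\theta\|_2\le C\delta\qquad\text{at }t=0.\tag{10}$$
Here and below, unmarked operators and $L^p$ norms use the induced metric, and Hölder norms use $g_0$.

By uniqueness, the flow $F_t$ is equivariant. We have $H=J\nabla\theta$, $f=-\Delta\theta$ and $\partial_t\theta=\Delta f$ (see [CW1, §2.3]). Both $f$ and $\theta$ remain admissible.

### Step 2: conformal parametrization

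The holomorphic quadratic differentials on $\Sigma$ are spanned by $x^kdx^2/y^2$ for $k=0,1,2$. On these, $\sigma$ has the eigenvalues $e^{i\pi(k+2)/3}\ne1$. So $[g_0]$ is an isolated fixed point of $\sigma$ in Teichmüller space. The set of $G$-invariant metrics is convex, so every $G$-invariant metric $g$ represents this same point.

By Earle–Eells [EE], conformal structures form a principal $\mathrm{Diff}_0(\Sigma)$-bundle over Teichmüller space. Hence there is a unique $\Phi_g\in\mathrm{Diff}_0(\Sigma)$ with $\Phi_g^*g$ conformal to $g_0$, and it depends continuously on $g$ in the smooth topology.

By uniqueness, $\Phi_g$ commutes with $G$. By continuity, it fixes each of $p_\pm$, the only fixed points of $\sigma$. Its differential at $p_+$ commutes with $G$, so it is a real scalar, and this scalar is positive by continuity.

Put $\hat F_t=F_t\circ\Phi_{g(t)}=(\hat z,\hat w)$, with induced metric $\rho g_0$. This map is equivariantly homotopic to $F^0$. So $\hat F_t=F^0+W$, where $W:\Sigma\to\mathbb C^2$ and $W(p_\pm)=0$.

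The element $\sigma^3$ acts by $\zeta\mapsto-\zeta$ and $(z,w)\mapsto(z,-w)$. So the $z$-component of an equivariant map is even in $\zeta$, and the $w$-component is odd. In particular, $d\hat z(p_\pm)=0$.

The derivative of the $w$-component of $F_t$ at $p_+$ in the direction $\zeta_1=\operatorname{Re}\zeta$ is real, by $\tau$-symmetry. It is nonzero because $F_t$ is an immersion, and it is positive at $t=0$. Therefore
$$\partial_{\zeta_1}\hat w(p_+,t)>0\qquad\text{for all }t<T.\tag{11}$$

### Step 3: estimates that allow the metric to degenerate

**Lemma 8.** There are $\delta_0,C>0$, independent of $\delta$ and $t$, with the following property. Put $\mathcal N=\|\Delta\theta\|_4$ and suppose that $\|\nabla\theta\|_2+\mathcal N\le\delta_0$. Then, in the conformal parametrization:

1. $\|W\|_{C^{2,1/3}}+\|\theta\|_{C^{1,1/3}}\le C\mathcal N$.
2. On fixed discs about $p_\pm$, $\sqrt\rho$ is comparable to $a_\pm+|\zeta|$, where $a_\pm=\sqrt{\rho(p_\pm)}$. Elsewhere $\rho$ is comparable to $1$.
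3. Every smooth admissible $\psi$ satisfies $\|\psi\|_4\le C\|\nabla\psi\|_2$ and $\|\nabla\psi\|_\infty\le C\|\Delta\psi\|_4$.

*Proof.* (1) The identity $H=J\nabla\theta$ reads
$$\Delta_0W=J\,d\hat F(\nabla^{g_0}\theta).\tag{12}$$
The Dirichlet integral is conformally invariant. So the Sobolev, Calderón–Zygmund and Hölder inequalities give
$$\|dW\|_{L^{18}(g_0)}\le C\|\Delta_0W\|_{L^{9/5}(g_0)}\le C\delta_0\big(1+\|dW\|_{L^{18}(g_0)}\big).$$
For small $\delta_0$, this bounds $\rho=\frac12|d\hat F|_{g_0}^2$ in $L^9(g_0)$.

Then $\Delta_0\theta=\rho^{3/4}(\rho^{1/4}\Delta\theta)$ has $L^3(g_0)$ norm at most $C\mathcal N$. Hence $\|\theta\|_{C^{1,1/3}}\le C\mathcal N$. The Schauder estimate for (12) gives $\|W\|_{C^{2,1/3}}\le C\mathcal N(1+\|W\|_{C^{2,1/3}})$, and we absorb the last term.

(2) Since $d\hat z(p_\pm)=0$, part (1) gives
$$d\hat z=\pm2\zeta\,d\zeta+O(\mathcal N|\zeta|).\tag{13}$$
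So $\sqrt\rho\ge c|\zeta|$. Part (1) also gives $|\sqrt\rho-a_\pm|\le C|\zeta|$. These two bounds prove the claim near $p_\pm$. Elsewhere it follows directly from part (1).

(3) The first inequality follows from $\rho\le C$ and the Sobolev–Poincaré inequality for $g_0$.

For the second, normalize $\|\Delta\psi\|_4=1$. Then $\Delta_0\psi=\rho^{3/4}\gamma$ with $\|\gamma\|_{L^4(g_0)}=1$. So $\|\psi\|_{C^1}\le C$, which suffices away from $p_\pm$.

On a disc about $p_\pm$, write $\psi$ as a Newtonian potential plus a bounded harmonic function. We have $d\psi(0)=0$ and $\rho^{3/4}\le C(a_\pm+|\zeta|)$. So on a smaller disc,
$$|d\psi(\zeta)|_{g_0}\le C|\zeta|+C\int\Big|\frac1{\zeta-\xi}+\frac1\xi\Big|\,(a_\pm+|\xi|)\,|\gamma(\xi)|\,d\xi.$$
The factor multiplying $|\gamma|$ is at most
$$a_\pm\Big(\frac1{|\zeta-\xi|}+\frac1{|\xi|}\Big)+\frac{|\zeta|}{|\zeta-\xi|}.$$
Since $1/|\xi|\in L^{4/3}_{\rm loc}$, Hölder's inequality gives $|d\psi|_{g_0}\le C(a_\pm+|\zeta|)\le C\sqrt\rho$. This says $|\nabla\psi|_g\le C$. ∎

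### Step 4: the mean curvature stays bounded

We compute in the original parametrization. Recall that $\partial_tg=-2S(\cdot,\cdot,\nabla f)$ and $\partial_td\mu=-\langle\nabla\theta,\nabla f\rangle d\mu$. Put $u=\Delta\theta$. Differentiating $\int u\psi\,d\mu=-\int\langle\nabla\theta,\nabla\psi\rangle d\mu$ for fixed $\psi$ gives
$$\int\psi\,\partial_tu=-\int\langle\nabla\Delta f,\nabla\psi\rangle+\int u\psi\langle\nabla\theta,\nabla f\rangle+\int S*\nabla f*\nabla\theta*\nabla\psi,\tag{14}$$
where $*$ denotes universal contractions.

Let $\mathcal E=\|\nabla f\|_2$ and $\mathcal D=\|\nabla\Delta f\|_2$. Use (14) with $u=-f$ and $\psi=\Delta f$ to obtain
$$\frac12\frac{d}{dt}\mathcal E^2=-\mathcal D^2-\int f\,\Delta f\,\langle\nabla\theta,\nabla f\rangle+\int S*\nabla f*\nabla\theta*\nabla\Delta f+\int S*\nabla f*\nabla f*\nabla f.$$

While the hypothesis of Lemma 8 holds, part (3) gives
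$$\|f\|_2+\mathcal N+\|\nabla\theta\|_\infty\le C\mathcal E,\qquad\|\Delta f\|_2+\|\nabla f\|_\infty\le C\mathcal D.$$
By Gauss–Bonnet, $\|S\|_2^2=\|\nabla\theta\|_2^2+8\pi\le C$. Hence
$$\frac12\frac d{dt}\mathcal E^2\le-(1-C\mathcal E-C\mathcal E^2)\,\mathcal D^2.$$

By (10), for small $\delta$ the quantity $\mathcal E$ is nonincreasing during this time. So $\|\nabla\theta\|_2+\mathcal N\le C\delta<\delta_0/2$. By continuity, the hypothesis of Lemma 8 holds on all of $[0,T)$. We conclude that
$$\|H\|_\infty+\|\nabla f\|_2+\|W\|_{C^{2,1/3}}+\|\theta\|_{C^{1,1/3}}\le C\delta,\qquad\int_0^T\|\nabla f\|_\infty^2\,dt\le C\delta^2.\tag{15}$$

### Step 5: the flow becomes singular

Suppose that $T>t_1$ along a sequence $\delta\to0$. Work in the conformal parametrization. By (15), along a subsequence, $f/\delta$ and $\theta/\delta$ converge weak-$*$ in $L^\infty(0,t_1;W^{1,2}(g_0))$ to admissible functions $\varphi$ and $\vartheta$. Since $\rho\to\rho_0$ uniformly,
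$$\Delta_0\vartheta=-\rho_0\varphi.\tag{16}$$

On any connected open set with compact closure in $\Sigma^*$, and for small $\delta$, the inverse function theorem gives maps $\chi_t=\mathrm{id}+O(\delta)$ in $C^2$ with $\hat z_t\circ\chi_t=\Pi$. The maps $\Psi_t=\Phi_{g(t)}\circ\chi_t$ are continuous in $t$ and solve $z\circ F_t\circ\Psi_t=\Pi$. By the implicit function theorem, they are smooth in space and time.

In this parametrization the flow is a graph $(\Pi,w)$ with $w=\hat w\circ\chi_t$. Pairing (1) with tangent vectors by the symplectic form gives
$$\partial_tw=\nabla_z(f\circ\chi_t).$$
Since $\Pi\circ\Psi_0=\Pi$, the map $\Psi_0$ is either the identity or the deck transformation $\sigma^3$. Therefore
$$w=\delta\nabla_zv^\delta,\qquad v^\delta(t)=\pm v_0+\delta^{-1}\int_0^tf\circ\chi_s\,ds,$$
with the sign fixed along a subsequence.

Locally in $\Sigma^*$ we have $\|f\circ\chi_s-f\|_{L^2}\le C\delta\|\nabla f\|_2=O(\delta^2)$. So for each $t$, $v^\delta(t)$ converges weakly in $L^2_{\rm loc}(\Sigma^*)$ to
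$$v(t)=\pm v_0+\int_0^t\varphi\,ds\ \in W^{1,2}(\Sigma).$$

By (15), $D_z^2v^\delta$ is locally bounded and $\theta=O(\delta)$. The arctangent formula for the Lagrangian angle then gives
$$\delta^{-1}\theta\circ\chi_t=\Delta_zv^\delta+O(\delta^2).$$
In the limit, for almost every $t$,
$$\Delta_0v=\rho_0\vartheta\tag{17}$$
on $\Sigma^*$. Points have zero $W^{1,2}$ capacity, so (17) holds weakly on all of $\Sigma$.

Let $\phi$ be an eigenfunction with $\mathcal L\phi=\lambda\phi$. By (16) and (17),
$$\frac d{dt}(v,\phi)_{\mathcal H}=(\varphi,\phi)_{\mathcal H}=\lambda(\vartheta,\phi)_{\mathcal H}=-\lambda^2(v,\phi)_{\mathcal H}.$$
Hence $v(t)=\pm\mathcal T_tv_0$.

Fix $t\in\{0,t_1\}$. By (15), a subsequence of $\hat w/\delta$ converges in $C^2(\Sigma)$. On $\Sigma^*$ the limit is $\nabla_zv(t)$, and near $p_+$,
$$\nabla_zv(t)=\tfrac32\,c(v(t))\,\bar\zeta+O(|\zeta|^3).$$
So (11) forces $c(v(0))\ge0$ and $c(v(t_1))\ge0$. By (9), one of these numbers is $-1$. This contradiction shows that $T\le t_1<1$ for all small $\delta$.

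### Step 6: the density

Given $t_j\uparrow T$, a subsequence of $\hat F_{t_j}$ converges in $C^2$ to a weakly conformal map $\hat F_T=(\hat z,\hat w)$. Its area measure is $\mu_T$.

By (13) and (15), $\hat z$ has positive Jacobian on $\Sigma^*$ and local degree two at $p_\pm$. Its total degree is two. So each point of $E$ has either two preimages in $\Sigma^*$, or a single preimage $p_+$ or $p_-$. The density of $\mu_T$ is therefore at most $2$, except possibly at $\hat F_T(p_\pm)$ when $d\hat F_T(p_\pm)=0$.

In that case, $\hat w$ is odd and $C^2$, so $d\hat w=o(|\zeta|)$. By (13), the area element near $p_\pm$ is $1+o(1)$ times the Jacobian of $\hat z$. Hence $\mu_T(B_s)\le(2+o(1))\pi s^2$ for balls centred at that point. This proves Theorem 4. ∎

## 6. Proof of Theorem 5

Mean curvature flow in a flat Kähler manifold preserves the Lagrangian condition [Sm]. It has the form $\partial_tF=J\nabla f$ with $f=\theta$.

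Carry out Step 1 with $\mathcal T_t=e^{-t\mathcal L}$. The angle $\theta$ solves the heat equation, so it stays admissible. Steps 2 and 3 and identity (14) are unchanged. We need only replace the energy estimate of Step 4.

Put $u=\Delta\theta$, $\mathcal N=\|u\|_4$ and $\mathcal D=\|u\nabla u\|_2$. Taking $\psi=u^3$ in (14) gives
$$\frac14\frac d{dt}\mathcal N^4=-3\mathcal D^2+\frac34\int u^4|\nabla\theta|^2+\int S*\nabla\theta*\nabla\theta*u^2\nabla u.$$

Assume the hypothesis of Lemma 8. Then $\|\nabla\theta\|_\infty\le C\mathcal N$. The function $u|u|$ is admissible, so the Poincaré inequality gives $\mathcal N^2\le C\mathcal D$.

Lemma 8 also gives $|S|^2\rho\le C/\rho$. This is at most $C|\zeta|^{-2}$ near $p_\pm$ and is bounded elsewhere. Since $u|u|$ has mean zero on each circle $|\zeta|=\text{const}$, Wirtinger's inequality gives $\int|S|^2u^4\le C\mathcal D^2$. With $\|S\|_2\le C$, Cauchy–Schwarz yields $\int|S|^2u^2\le C\mathcal D$. Therefore
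$$\frac14\frac d{dt}\mathcal N^4\le-3\mathcal D^2+C\mathcal N^6+C\mathcal N^2\mathcal D^{3/2}\le-(3-C\mathcal N^2-C\mathcal N)\,\mathcal D^2.$$

The continuity argument of Step 4 now gives the first estimate in (15) on $[0,T)$. In particular, $|H|\le C\delta$. Step 5 applies with (16) replaced by $\varphi=\vartheta$. It gives $v(t)=\pm e^{-t\mathcal L}v_0$, and hence $T\le t_1$ for small $\delta$. ∎
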